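\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}

\begin{document}

\title{An $n^{O(\sqrt n)}$-Time Exact Algorithm for the Maximum Traveling Salesman Problem in a Normed Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Exact Algorithm for Max TSP in a Normed Plane}
\institute{}
\maketitle

\begin{abstract}
The geometric maximum traveling salesman problem (Max~TSP) asks for a longest tour through $n$ given points.
We solve it exactly in time $n^{O(\sqrt n)}$ in the Euclidean plane and in every other normed plane.
To our knowledge, no bound of the form $2^{O(n^{\gamma})}$ with $\gamma<1$ was known.
If the unit ball is a polygon with $f$ sides, the same algorithm takes time $n^{O(\sqrt f)}$, and this yields an approximation scheme with running time $O(n^3)+2^{O(\varepsilon^{-1/4}\log(2/\varepsilon))}$ for every normed plane.
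We also show that the speed-up stops at dimension two: Hamiltonicity of an arbitrary graph reduces to the Euclidean Max~TSP in $\mathbb R^3$ with a linear number of points.
Hence, under the Satisfiability Hypothesis, no $\gamma<1$ is achievable in $\mathbb R^3$, although $\gamma=2/3$ is achievable there for shortest tours.
\end{abstract}

\section{Introduction}
We study the following problem.\medskip

\noindent\textbf{Geometric Max~TSP.}
Given points $v_1,\dots,v_n\in\mathbb R^d$, $n\ge3$, and their pairwise distances in some norm, find a Hamiltonian cycle on these points of the largest total length.\medskip

The norm itself need not be known to the algorithm.
Our main subject is the exact solution of the problem for $d=2$.\medskip

\noindent\textbf{Related work.}
The approximation of geometric Max~TSP is well understood.
Serdyukov~\cite{Serdyukov} gave an asymptotically optimal algorithm for Euclidean spaces of fixed dimension, and Barvinok~\cite{Barvinok} gave an approximation scheme for fixed norms.
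Shenmaier~\cite{Shenmaier}, whose paper is our starting point, obtained an efficient scheme for all metrics of fixed doubling dimension.
That scheme patches a cycle cover if $n$ is large compared to $1/\varepsilon$, and otherwise solves the instance exactly.
Its cost in terms of $\varepsilon$ is therefore the cost of the exact step.

Much less is known about exact solutions.
Barvinok, Fekete, Johnson, Tamir, Woeginger, and Woodroofe~\cite{BFJ} solve the problem in time $O(n^{f-2}\log n)$ for a fixed polyhedral norm with $f$ facets.
They also prove that the Euclidean problem is NP-hard in $\mathbb R^3$.
In 1999, Fekete asked for the complexity of the Euclidean problem in the plane~\cite{Column}, and the question became Problem~49 of The Open Problems Project.
We are not aware of any exact algorithm for that case which improves on the methods for arbitrary weights, such as the $O(2^nn^2)$-time dynamic programming of~\cite{Bellman,Held}.

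For shortest tours, geometry has long been known to help.
The planar problem is solvable in time $n^{O(\sqrt n)}$~\cite{Hwang}, and the Euclidean problem in $\mathbb R^d$ in time $2^{O(n^{1-1/d})}$~\cite{deBerg}.
These algorithms use separators that meet few edges of an optimal tour.
A longest tour may cross itself $\Theta(n^2)$ times, so it does not appear to have such separators.

Following the recently announced refutations of the Exponential Time Hypothesis, subexponential algorithms have appeared for Hamiltonicity of general graphs~\cite{Koana}.
The \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{Stearns} remains plausible~\cite{MIT}.
We use it in the following form: for no $\gamma<1$ can 3-SAT with $s$ variables and clauses be solved in time $2^{O(s^\gamma)}$.
Under SH, no algorithm for general graphs can lower the power of $n$ in the exponent.\medskip

\noindent\textbf{Our contributions.}
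We solve Max~TSP in an arbitrary normed plane in time $n^{O(\sqrt n)}$.
If the unit ball has $f$ sides, the time is also bounded by $n^{O(\sqrt f)}$, which replaces the exponent of~\cite{BFJ} by its square root (Theorem~\ref{th1}).
As a consequence, a $(1-\varepsilon)$-approximate tour can be found in time $O(n^3)+2^{O(\varepsilon^{-1/4}\log(2/\varepsilon))}$ (Theorem~\ref{th2}).
The best bound that we can assemble from earlier results, by combining \cite{BFJ,Dudley,Shenmaier}, has $\varepsilon^{-1/2}$ in place of $\varepsilon^{-1/4}$.

Next, we prove that three dimensions already suffice to encode any graph with a linear number of points (Theorem~\ref{th3}).
The reduction in~\cite{BFJ} starts from grid graphs, whose Hamiltonicity can be decided in time $2^{O(\sqrt n)}$, so it cannot give such a statement.
Thus, under SH, the Euclidean Max~TSP is solvable in time $2^{O(n^\gamma)}$ with some $\gamma<1$ if and only if $d\le2$.

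The idea of the algorithm is to draw each edge of the tour the other way round, as two rays which leave its endpoints and meet at infinity.
In this drawing, which lies in the projective plane, a longest tour has only $O(n)$ crossings.
Indeed, every crossing gives an improving exchange, and two such exchanges that interleave along the tour would together produce a longer tour.
Separators then become available.

Several ingredients come from earlier work.
The description of tours by tunnels is from~\cite{BFJ}.
Klein and Marx~\cite{KleinMarx} and Marx, Pilipczuk, and Pilipczuk~\cite{MPP} used exchange arguments to control the crossings of shortest tours in planar graphs, and restricted dynamic programming to a small family of subsets.
Passing from a segment to the rest of its line is akin to arguments for geometric graphs without parallel edges, see~\cite{Pinchasi}.

\section{Basic definitions and properties}
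In Sections~2 and~3, we have $d=2$.
As in~\cite{BFJ}, arithmetic operations and comparisons of real numbers take unit time.
The bit model is discussed in Remark~\ref{rem2}.

\begin{remark}\label{rem1}
The norm may be assumed to be polygonal.
Let $K$ be the convex hull of the vectors $(v_i-v_j)/\|v_i-v_j\|$, $v_i\ne v_j$.
These vectors lie on the boundary of the unit ball, hence on the boundary of $K$.
So the norm with unit ball $K$ gives the same distances between the input points.
(If $K$ is a segment, we add two opposite vectors outside its line; if all the points coincide, there is nothing to solve.)
The polygon $K$ has at most $n^2$ sides.
If the original unit ball has $f_0$ sides, then $K$ has at most $2f_0$, since each of those sides contains at most two vertices of $K$.
\end{remark}

Let $f$ be the number of sides of $K$, and write $\|x\|=\max_{\theta\in\Theta}\theta(x)$, where $\Theta=-\Theta$ contains one linear functional for each side.
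The elements of $\Theta$ are called \emph{labels}, and the pairs $[\theta]=\{\theta,-\theta\}$ are called \emph{tunnels}.
Let $r_\theta$ be the midpoint of the side of $K$ corresponding to $\theta$.
Then
\begin{equation}\label{eq:r}
\theta(r_\theta)=1>\theta'(r_\theta)\quad\text{for all }\theta'\in\Theta\setminus\{\theta\}.
\end{equation}

\begin{definition}
Every point has two \emph{slots}.
A \emph{labeling} assigns a label to each slot.
A slot of $v_i$ with label $\theta$ contributes $\theta(v_i)$ to the \emph{weight} of the labeling.
The \emph{tunnel graph} of a set of labeled points is the multigraph whose nodes are the tunnels used by these points, and in which every point is an edge (possibly a loop) joining the tunnels of its two labels.
A labeling is \emph{feasible} if each label $\theta$ occurs as often as $-\theta$ and the tunnel graph of all the points is connected.
\end{definition}

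A \emph{tour of a labeling} is a directed Hamiltonian cycle in which the two slots of every point are attached to its two arcs, one to each, so that the slots at the ends of every arc have opposite labels.
Since $\theta(b)-\theta(a)\le\|b-a\|$, such a tour is at least as long as the weight of the labeling.
Conversely, every Hamiltonian cycle is a tour of a labeling whose weight equals its length.

\begin{fact}[\cite{BFJ}]\label{fact1}
A labeling is feasible if and only if it has a tour, and this tour can be found in polynomial time.
Hence a tour of a maximum-weight feasible labeling is an optimal solution of Max~TSP.
\end{fact}

To find the tour, match the slots labeled $\theta$ with those labeled $-\theta$ arbitrarily.
This splits the points into cycles.
Two cycles that use a common tunnel can be merged by rematching two pairs of slots, and connectivity lets us continue until one cycle remains.

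We remove degeneracies as follows.
Take a vector $z$ on which all the labels have different values, and put $p_i=v_i+\eta iz$ and $P=\{p_1,\dots,p_n\}$.
For a small enough $\eta>0$, all $i\ne j$, and all $\theta\ne\theta'$,
\begin{equation}\label{eq:gen}
\begin{gathered}
(\theta-\theta')(p_i-p_j)\ne0,\\
(\theta-\theta')(p_i-p_j)<0\ \Longrightarrow\ (\theta-\theta')(v_i-v_j)\le0.
\end{gathered}
\end{equation}
From now on, the point $v_i$ is drawn at $p_i$, and a slot is written as $(p,\theta)$, where $p\in P$ and $\theta$ is its label.
Weights are still computed at the points $v_i$.

For the rest of this section, fix a feasible labeling $\lambda$ of maximum weight.
Among such labelings, choose one that maximizes the sum of $\theta(p)$ over all the slots $(p,\theta)$.
Let $\Lambda$ consist of the labels used by $\lambda$ and the labels of two arbitrary different tunnels, so that $|\Lambda|=2m$ with $2\le m\le\min\{n+2,f/2\}$.
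A point is \emph{pure} if its two labels are equal, and \emph{mixed} otherwise.

Two slots $(p,\theta)$ and $(q,\theta')$ form an \emph{inversion} if $(\theta-\theta')(p-q)<0$.
By~\eqref{eq:gen}, swapping their labels does not decrease the weight and strictly increases the tie-breaking sum.
Therefore:
\begin{itemize}
\item[$(*)$] swapping the labels in one inversion, or in two inversions with four different slots, never gives a feasible labeling.
\end{itemize}

\begin{lemma}\label{lem1}
{\rm(a)} At most $2m$ points take part in inversions, and all of them are mixed.
{\rm(b)} There are at most $16m$ inversions.
{\rm(c)} No four slots form inversions pairwise.
\end{lemma}

\begin{proof}
(a) The tunnel graph $G$ of $\lambda$ is connected and all its degrees are even, so it has no bridges.
As in~\cite{NI}, take a spanning tree $F_1$ of $G$ and a maximal forest $F_2$ in $G-F_1$.
Let $p$ be an edge outside $F_1\cup F_2$, and let $q$ be any other edge.
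The ends of $p$ are connected both in $F_1$ and in $F_2$, and one of these forests avoids $q$.
Since $G-q$ is connected, so is $G-q-p$.
Thus a swap between a slot of $p$ and a slot of $q$ preserves feasibility, and by $(*)$ the point $p$ is in no inversion.
The set $F_1\cup F_2$ has fewer than $2m$ edges and contains no loops, which proves~(a).

(b), (c) Fix a tour $H$ of $\lambda$.
When two slots swap their labels, let them also exchange their places in $H$.
Every edge still has opposite labels at its ends, so the new labeling is feasible whenever the result is a single cycle.
This is the case if the two slots belong to the same arc.
It is also the case if they are the head of an arc $(a,b)$ and the tail of another arc $(c,d)$: these arcs turn into the edges $\{a,c\}$, $\{b,d\}$, and the path from $b$ to $c$ is reversed.

By $(*)$, every inversion therefore consists of the two heads or the two tails of different arcs $(a,b)$, $(c,d)$.
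In both cases, the swap replaces these arcs by $(a,d)$, $(c,b)$.
Represent the arcs of $H$ by points on a circle, in their order along $H$, and join two of them by a chord if they carry an inversion.

Suppose that two chords cross.
Then there are four different arcs $(a,b)$, $(a',b')$, $(c,d)$, $(c',d')$, in this cyclic order, such that the first and the third carry an inversion, and so do the second and the fourth.
The two swaps together produce
\[
a\to d\leadsto c'\to b'\leadsto c\to b\leadsto a'\to d'\leadsto a,
\]
where $\leadsto$ denotes a subpath of $H$, possibly a single vertex.
This is a Hamiltonian cycle, contrary to $(*)$.

So the chords do not cross.
By~(a), they have at most $4m$ endpoints, and hence there are fewer than $8m$ chords.
Each chord accounts for at most two inversions, which gives~(b).
Four slots as in~(c) would give all six chords on four points, and two of these cross.
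\qed
\end{proof}

The \emph{ray} of a slot $(p,\theta)$ is $\{p+tr_\theta\mid t\ge0\}$.
By~\eqref{eq:r}, we can compute $R$ so large that $P$ lies in the interior of $RK$ and, for all $p\in P$ and $\theta\in\Theta$, this ray leaves $RK$ through the relative interior of the side $\theta(x)=R$.
Define
\[
B=\{x\mid\theta(x)\le R\text{ for all }\theta\in\Lambda\}.
\]
This is a centrally symmetric polygon containing $RK$, with one side for each $\theta\in\Lambda$.
Every ray with label $\theta$ leaves $B$ through the relative interior of side $\theta$.
Let $C_\theta$ be the convex hull of the pure points with label $\theta$.

\begin{lemma}\label{lem2}
{\rm(a)} If the rays of slots $(p,\theta)$, $(q,\theta')$ meet, where $p\ne q$ and $\theta\ne\theta'$, then these slots form an inversion.
{\rm(b)} For $\theta'\ne\theta$, the set $C_\theta$ is disjoint from $C_{\theta'}$ and from all the rays with label $\theta'$.
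{\rm(c)} There are at most $6m$ mixed points.
\end{lemma}

\begin{proof}
Put $\varphi=\theta-\theta'$.
By~\eqref{eq:r}, we have $\varphi(r_\theta)>0>\varphi(r_{\theta'})$.

(a) If $p+sr_\theta=q+tr_{\theta'}$ with $s,t\ge0$, then $s+t>0$, and so $\varphi(p-q)=t\varphi(r_{\theta'})-s\varphi(r_\theta)<0$.

(b) Let $p$ be a pure point with label $\theta$, and let $(q,\theta')$ be any slot with label $\theta'$.
Lemma~\ref{lem1}(a) and~\eqref{eq:gen} give $\varphi(p)>\varphi(q)$.
Moreover, $\varphi$ decreases along the ray of $(q,\theta')$.
Hence a level line of $\varphi$ strictly separates $C_\theta$ from the sets in question.

(c) Consider the mixed points that take part in no inversion.
Two of them cannot have the same pair of labels, since otherwise~\eqref{eq:gen} would give an inversion.
Nor can they have four different labels whose sides alternate around $B$.
Indeed, the two rays of a mixed point form a curve joining the two corresponding sides, so the two curves would meet, and~(a) would give an inversion.
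Thus the label pairs of these points are different non-crossing chords on $2m$ cyclically ordered labels, and there are fewer than $4m$ of them.
Lemma~\ref{lem1}(a) bounds the number of the other mixed points by $2m$.
\qed
\end{proof}

We now define some objects that do not depend on $\lambda$.
Let ${\cal L}$ consist of the lines through two points of $P$, the lines $\{p+tr_\theta\mid t\in\mathbb R\}$, and the lines $\theta(x)=R$, for all $p\in P$ and $\theta\in\Theta$.
Let $Q_0\supseteq P$ be the set of intersection points of non-parallel lines of ${\cal L}$.
Choose the \emph{vertical} direction so that no two points of $Q_0$ lie on one vertical line.
Add to ${\cal L}$ the vertical lines through the points of $Q_0$, and let $Q$ be the set of intersection points of non-parallel lines of the enlarged family.
Finally, choose a point $o$ in the interior of $RK$ that lies on no line through two points of $Q$.
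The set $Q$ has polynomial size.
Each of our generic choices has to avoid only polynomially many conditions, so all these objects can be computed in polynomial time.

Consider a triangulation of $B$ with vertices in $Q$, and a point $p\in P$.
The open segment from $p$ to $o$ contains no vertex and overlaps no edge.
Denote by $\tau(p)$ the triangle in which this segment begins; triangles are closed, so $p\in\tau(p)$.

\begin{lemma}\label{lem3}
There are a triangulation of $B$ with $O(m)$ triangles and with vertices in $Q$, a graph $\Gamma$ on its triangles, and a set of triangles $N(c)$ for every tunnel $c\subseteq\Lambda$, such that:
\begin{itemize}
\item[\rm(i)] triangles with a common edge are adjacent in $\Gamma$, the degrees of $\Gamma$ are at most $3$, and $\Gamma$ embeds in the projective plane;
\item[\rm(ii)] each $N(c)$ induces a connected subgraph of $\Gamma$, and each triangle belongs to at most $20$ of these sets;
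\item[\rm(iii)] $\tau(p)\in N([\theta])$ for every slot $(p,\theta)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\theta\in\Lambda$, call the leftmost and the rightmost pure points with label $\theta$ \emph{extreme}, if there are any.
The \emph{$\theta$-segments} are the following:
\begin{itemize}
\item side $\theta$ of $B$;
\item the \emph{spine}, which joins the two extreme points if they are different;
\item the parts inside $B$ of the rays of all slots $(p,\theta)$ such that $p$ is mixed or extreme.
\end{itemize}
The union $Z_\theta$ of the $\theta$-segments is connected.
By Lemma~\ref{lem2}(c), there are $O(m)$ segments in total.
Their endpoints belong to $Q_0$, so none of them is vertical.

Let $W\subseteq Q_0$ consist of the endpoints of the segments and the common points of non-parallel segments.
By Lemma~\ref{lem2}(a,b), two non-parallel segments that meet at a point other than an endpoint are either the rays of an inversion, or a ray and the spine with the same label.
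Lemma~\ref{lem1}(b) then gives $|W|=O(m)$.

Every point $x\in B$ lies on segments of at most four labels.
Indeed, a boundary point has at most two labels, and a point of a spine has one.
Otherwise $x$ lies only on rays.
If they have five different labels, choose one slot for each.
Two of these slots can belong to the same point only if this point is $x$.
After dropping one slot, we obtain four slots of different points, which contradicts Lemmas~\ref{lem2}(a) and~\ref{lem1}(c).

From every point of $W$, draw vertical walls up and down inside $B$ until they hit a segment.
This subdivides $B$ into trapezoids, some of which may be triangles.
Each has a floor and a ceiling lying on segments, and a segment through an interior point of a floor or ceiling contains all of it.
The subdivision has $O(m)$ vertices, all in $Q$.
Triangulate each trapezoid, using all the vertices on its boundary and no others.

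Let $\Gamma$ be the dual graph of this triangulation with one additional \emph{link} for each tunnel $[\theta]\subseteq\Lambda$.
To define the link, take a point $y$ on side $\theta$ such that neither $y$ nor $-y$ is a vertex, and join the triangles containing $y$ and $-y$.
Each side of a triangle gives at most one edge of $\Gamma$.
Identifying the opposite boundary points of $B$ turns $B$ into the projective plane, in which $\Gamma$ is drawn without crossings.
This proves~(i).

Let $N(c)$ consist of the triangles that meet a segment with a label from $c$, or lie in a trapezoid whose floor or ceiling is on such a segment.
The triangles containing any given point induce a connected subgraph of $\Gamma$.
Hence so do the triangles that meet the connected set $Z_\theta$.
The triangles of a trapezoid also induce a connected subgraph, and some of them meet its floor and its ceiling.
The link joins the parts for $\theta$ and $-\theta$, so $N([\theta])$ is connected.
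Segments are unions of edges of the triangulation, so a triangle meets a segment only if one of its vertices does.
Therefore a triangle belongs to at most $3\cdot4+2\cdot4=20$ sets, which proves~(ii).

Claim~(iii) is clear if $p\in Z_\theta$.
Otherwise $p$ is pure and not extreme.
By Lemma~\ref{lem2}(b), only $\theta$-segments meet $C_\theta$, so $p$ lies on no segment and, in particular, $p\notin W$.
By the choice of the vertical direction, $p$ lies on no wall.
Thus $p$ is an interior point of a trapezoid, and this trapezoid contains $\tau(p)$.
The vertical path from $p$ to the spine of $\theta$ lies in $C_\theta$, so the first segment it meets is a $\theta$-segment.
This segment contains the floor or the ceiling of the trapezoid, and hence $\tau(p)\in N([\theta])$.
\qed
\end{proof}

We need the separator theorem of Alon, Seymour, and Thomas.

\begin{fact}[\cite{AST}]\label{fact2}
The vertices of an $N$-vertex graph without a $K_h$ minor can be split into sets $A_1,S,A_2$ such that no edge joins $A_1$ to $A_2$, $|A_1|,|A_2|\le2N/3$, and $|S|\le h^{3/2}\sqrt N$.
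\end{fact}

For a set $\Sigma$ of segments with endpoints in $Q$, let $odd(\Sigma)$ be the set of points $p\in P$ such that the open segment from $p$ to $o$ meets an odd number of members of $\Sigma$.
Call a subset of $P$ \emph{$k$-simple} if it or its complement equals $odd(\Sigma)$ for some $\Sigma$ with $|\Sigma|\le k$.
Let ${\cal X}_k$ be the family of all sets
\[
\big(Y\cap\{p_1,\dots,p_j\}\big)\cup\big(Y'\cap\{p_{j+1},\dots,p_n\}\big),
\]
where $Y,Y'$ are $k$-simple and $0\le j\le n$.
Since $f\le n^2$, this family can be listed in time $n^{O(k)}$.
A tunnel is \emph{shared} by a set $X\subseteq P$ if $\lambda$ uses it both in $X$ and in $P\setminus X$.
The following lemma is the basis of the algorithm.

\begin{lemma}\label{lem4}
There is an absolute constant $\kappa$ such that, for $k=\big\lceil\kappa\sqrt{\min\{n,f\}}\,\big\rceil$, the set $P$ has an ordering in which every prefix belongs to ${\cal X}_k$ and shares at most $k$ tunnels.
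\end{lemma}

\begin{proof}
The graph $\Gamma$ from Lemma~\ref{lem3} has no $K_7$ minor, since $K_7$ does not embed in the projective plane.
Apply Fact~\ref{fact2} and list the triangles of $A_1$, then of $S$, then of $A_2$, ordering $A_1$ and $A_2$ recursively in the same way.
Denote the resulting order by $t_1,\dots,t_N$, and put $U_i=\{t_1,\dots,t_i\}$.
Every edge leaving $U_i$ is incident to a separator on a single branch of the recursion.
So the number of such edges is at most
\[
w=3\cdot7^{3/2}\sum_{j\ge0}\sqrt{(2/3)^jN}=O(\sqrt m).
\]

Put $Y_i=\{p\in P\mid\tau(p)\in U_i\}$, and let $\Sigma_i$ be the set of edges of the triangulation that separate a triangle in $U_i$ from a triangle outside $U_i$.
Then $|\Sigma_i|\le w$.
The open segment from $p$ to $o$ stays inside $B$.
It crosses an odd number of members of $\Sigma_i$ if and only if exactly one of $\tau(p)$ and the triangle containing $o$ belongs to $U_i$.
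Hence $Y_i$ is $w$-simple.

Order the points $p_j$ by the position of $\tau(p_j)$, breaking ties by $j$.
If a prefix $X$ ends with $p_j$ and $\tau(p_j)=t_i$, then
\[
X=\big(Y_i\cap\{p_1,\dots,p_j\}\big)\cup\big(Y_{i-1}\cap\{p_{j+1},\dots,p_n\}\big).
\]
Let $c$ be a tunnel shared by $X$.
By Lemma~\ref{lem3}(iii), the set $N(c)$ contains a triangle in $U_i$ and a triangle outside $U_{i-1}$.
Being connected, it contains either $t_i$ or the end in $U_i$ of an edge leaving $U_i$.
By Lemma~\ref{lem3}(ii), there are at most $20(w+1)$ such tunnels.
It remains to note that $m\le2\min\{n,f\}$.
\qed
\end{proof}

\section{Algorithms}
Lemma~\ref{lem4} suggests labeling the points one at a time, passing only through sets from ${\cal X}_k$ and remembering only the shared tunnels.
In every tunnel, declare one label positive and the other negative.
The \emph{imbalance} of a tunnel is the number of occurrences of its positive label minus that of its negative label.

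A \emph{state} is a tuple $(X,A,b,\pi)$, where $X\in{\cal X}_k$ and $X\ne P$, $A$ is a set of at most $k$ tunnels, $b\colon A\to\{-2n,\dots,2n\}$, and $\pi$ is a partition of $A$ into blocks.
In the initial state, all four components are empty.
There is also one final state.\medskip

\noindent\textbf{Algorithm~${\cal A}$.}\smallskip

\noindent\emph{Input}: points $v_1,\dots,v_n$ in a normed plane and their pairwise distances.
\emph{Output}: a Hamiltonian cycle on these points.\medskip

\noindent\emph{Step~1}:
Compute $K$, $\Theta$, $P$, $Q$, and $o$.
List the family ${\cal X}_k$ for the value of $k$ from Lemma~\ref{lem4}.\medskip

\noindent\emph{Step~2}:
Build an acyclic digraph on the states.
For each state $(X,A,b,\pi)$, each point $p_i\notin X$ with $X'=X\cup\{p_i\}\in{\cal X}_k$, and each pair of labels $\theta,\theta'$ for $p_i$, create transitions of weight $\theta(v_i)+\theta'(v_i)$ as follows.
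\begin{itemize}
\item[(a)] If $[\theta]$ or $[\theta']$ is not in $A$, add it as a one-element block with $b=0$.
Update $b$ by $+1$ or $-1$ for each of the two labels, according to its sign.
Merge the blocks of $[\theta]$ and $[\theta']$.
\item[(b)] If $X'=P$, go to the final state, provided that $b$ is identically zero and there is only one block.
\item[(c)] If $X'\ne P$, delete from $A$ any set of tunnels with $b=0$ such that at most $k$ tunnels remain and no block becomes empty.
Each such choice gives a transition to the resulting state with first component $X'$.
\end{itemize}

\noindent\emph{Step~3}:
Find a maximum-weight path from the initial state to the final state.
Return a tour of the labeling chosen along this path, using Fact~\ref{fact1}.

\begin{theorem}\label{th1}
In any normed plane, Algorithm~${\cal A}$ finds an optimal solution of Max~TSP in time $n^{O(\sqrt n)}$.
If the unit ball is a polygon with $f_0$ sides, its running time is also bounded by $n^{O(\sqrt{f_0})}$.
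The constants in the exponents are absolute.
\end{theorem}

\begin{proof}
Consider any path from the initial state to a state $(X,A,b,\pi)$, together with the labels it gives to $X$.
By induction, the following hold:
\begin{itemize}
\item[1)] the imbalance of a tunnel $c$ is $b(c)$ if $c\in A$, and zero otherwise;
\item[2)] every block of $\pi$ lies in one component of the tunnel graph of $X$;
\item[3)] every component of this graph contains a tunnel from $A$.
\end{itemize}
Indeed, operation~(a) preserves all three properties, even if it restores a tunnel that was deleted earlier.
Operation~(c) preserves~1) because only balanced tunnels are deleted.
It preserves~3) because every block keeps a member and lies in one component.
The test in~(b) thus guarantees that each path to the final state gives a feasible labeling, whose weight is the weight of the path.

Conversely, take the labeling $\lambda$ and the ordering from Lemma~\ref{lem4}.
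For each prefix $X\ne P$, let $A$ be the set of tunnels shared by $X$, let $b$ record their imbalances in $X$, and let $\pi$ group them by the components of the tunnel graph of $X$.
These tuples are states.
Consecutive ones are joined by transitions for three reasons.
First, a tunnel of the new point either belongs to $A$ or has not been used in $X$.
Second, a used tunnel that is not shared by $X'$ has all its slots in $X'$, so it is balanced.
Third, if $X'\ne P$, then every component of the tunnel graph of $X'$ contains a shared tunnel, because the tunnel graph of $P$ is connected.
The last point passes the test in~(b), since $\lambda$ is feasible.
Hence Step~3 finds a feasible labeling of maximum weight, and its tour is optimal by Fact~\ref{fact1}.

There are at most $|{\cal X}_k|\,(f+1)^k(4n+1)^kk^k+1=n^{O(k)}$ states, and each has at most $nf^22^{k+2}$ transitions.
The total time is $n^{O(k)}$, where $k=O\big(\sqrt{\min\{n,f\}}\big)$ and $f\le2f_0$ by Remark~\ref{rem1}.
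\qed
\end{proof}

\begin{remark}\label{rem2}
If the coordinates and the distances are rational, the algorithm handles only numbers of polynomial length, so it is exact in the bit model as well.
For irrational Euclidean distances, comparing tour lengths raises the usual difficulty with sums of square roots.
In this case, build $K$ from rational upper bounds on the distances with relative error $2^{-\ell}$.
The resulting polygon lies in the unit disk, and its norm overestimates each distance by a factor of at most $1+2^{-\ell}$.
We obtain a $(1-2^{-\ell})$-approximate tour in time $n^{O(\sqrt n)}$ multiplied by a polynomial in $\ell$ and the input length.
\end{remark}

To derive an approximation scheme, we handle large instances by the following result.

\begin{fact}[{\cite[Theorem~3]{Shenmaier}}]\label{fact3}
In a metric space of doubling dimension at most $dim$, a solution of Max~TSP with relative error at most $(11/6)\,n^{-1/(2dim+1)}$ can be found in time $O(n^3)$.
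\end{fact}

\begin{theorem}\label{th2}
In any normed plane and for any $\varepsilon\in(0,1)$, a $(1-\varepsilon)$-approximate solution of Max~TSP can be found in time $O(n^3)+2^{O(\varepsilon^{-1/4}\log(2/\varepsilon))}$.
\end{theorem}

\begin{proof}
By the standard volume argument, a ball in a normed plane is covered by $25$ balls of half its radius.
So Fact~\ref{fact3} applies with $dim=5$ and settles the case $n\ge(2/\varepsilon)^{11}$.

For smaller $n$, we approximate the polygon $K$ from Remark~\ref{rem1} in the usual way (cf.~\cite{Dudley}).
Take as a basis two vertices of $K$ with the largest absolute value of the determinant.
In these coordinates, $K$ contains the points $(\pm1,0)$, $(0,\pm1)$ and is contained in $[-1,1]^2$.
Its perimeter is thus at most $8$, and $2K$ contains the Euclidean unit disk.

Put $\delta=\sqrt{\varepsilon/2}$.
Cut the boundary of $K$, symmetrically about the origin, into $O(1/\delta)$ arcs, each of length at most $\delta$ and with total turning angle at most $\delta$ at its interior points.
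Let $K'$ be the convex hull of the cut points.
Every arc lies within distance $\delta\sin\delta\le\delta^2$ of its chord, so $K\subseteq K'+\varepsilon K$.
Comparing support functions, we get $(1-\varepsilon)K\subseteq K'\subseteq K$.
It follows that a longest tour for the norm with unit ball $K'$ is a $(1-\varepsilon)$-approximate solution.
By Theorem~\ref{th1}, such a tour is found in time $n^{O(\varepsilon^{-1/4})}$, and $n<(2/\varepsilon)^{11}$.
\qed
\end{proof}

\section{The three-dimensional case}
In $\mathbb R^3$, one point can favor any two out of many prescribed directions.
The reason is the same as for the neighborliness of cyclic polytopes: the polynomial $(t-a)^2(t-b)^2$ is non-negative and vanishes only at $a$ and $b$.

\begin{theorem}\label{th3}
Given a digraph with $s$ vertices and arcs in total, one can construct in polynomial time an integer $T$ and a set of $O(s)$ different points in $\mathbb Z^3$, with coordinates bounded by a polynomial in $s$, with the following property.
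The Euclidean length of a longest tour is at least $T$ if the digraph is Hamiltonian, and at most $T-1$ otherwise.
\end{theorem}

\begin{proof}
We may assume that the digraph has at least two vertices, no loops, and no vertices of in-degree or out-degree zero.
Replace every vertex $v$ by a path $v^1v^2v^3v^4$ and every arc $(u,v)$ by the edge $u^4v^1$.
The resulting undirected graph $F$ is Hamiltonian if and only if the digraph is.
It is bipartite with classes $I,J$ of equal size, and all its degrees are at least~$2$.
Let its vertices be $1,\dots,N$, where $N\ge8$, and let $M=O(s)$ be the number of its edges.

\emph{An auxiliary graph.}
Put $\mu(t)=\deg(t)-1$ for $t\in I$ and $\mu(t)=1$ for $t\in J$, so that $\sum_t\mu(t)=M$.
The graph $F'$ has $\mu(t)$ \emph{white} copies of every vertex $t$ and one \emph{black} vertex for every edge $e$ of $F$.
The black vertex $e$ is adjacent to all the copies of both ends of $e$.
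We claim that $F'$ is Hamiltonian if and only if $F$ is.

Given a Hamiltonian cycle in $F$, subdivide its edges by the corresponding black vertices.
Then replace each $t\in I$ by a path that alternates between the $\deg(t)-1$ copies of $t$ and the $\deg(t)-2$ unused edges at $t$.
This gives a Hamiltonian cycle in $F'$.

Conversely, in a Hamiltonian cycle of $F'$, a black vertex lies either between copies of its two different ends or between two copies of its end in $I$.
Call the edges of $F$ of the first kind \emph{traversed}.
Each $t\in J$ is incident to exactly two traversed edges.
If $t\in I$ is incident to $j$ of them, then counting the cycle edges at the copies of $t$ gives $j+2(\deg(t)-j)=2(\deg(t)-1)$, so $j=2$.
The traversed edges connect all the vertices of $F$, and hence they form a Hamiltonian cycle.

\emph{The points.}
For a vertex $t$ and an edge $e=\{a,b\}$ of $F$, put $w_t=1+t^2+t^4$, $\sigma=a+b$, and
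\[
\xi_t=\frac{(2t,\ 2t^2,\ t^4+t^2-1)}{w_t},\qquad
y_e=\Big(-ab,\ \frac{\sigma^2+2ab-1}{2\sigma},\ \frac{1-a^2b^2}{2\sigma}\Big).
\]
The $\xi_t$ are unit vectors with non-negative coordinates, and $|y_e|\le\rho=N^3$.
Expanding
\[
(t-a)^2(t-b)^2=w_t-2\sigma t^3+(\sigma^2+2ab-1)t^2-2\sigma ab\,t+a^2b^2-1
\]
and noting that the last coordinate of $\xi_t$ is $1-2/w_t$, we obtain
\[
\langle y_e,\xi_t\rangle=g(e,t)-\alpha_e+\beta_t,
\]
where
\[
g(e,t)=\frac{(t-a)^2(t-b)^2}{\sigma w_t},\qquad
\alpha_e=\frac{a^2b^2+1}{2\sigma},\qquad
\beta_t=\frac{2t^3}{w_t}.
\]
Here $g(e,t)=0$ if $t\in e$, and $g(e,t)\ge\nu=1/(6N^5)$ otherwise.
Put $L=8M\rho^2/\nu$.
Place each black vertex $e$ at $y_e$ and all the copies of $t$ at $L\xi_t$.

\emph{Tour lengths.}
A tour that alternates the colors has length at least $2M(L-\rho)$.
Any other tour has $j\ge1$ white--white edges and $j$ black--black edges, so its length is at most
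\[
(2M-2j)(L+\rho)+j(\sqrt2L+2\rho)\le2M(L+\rho)-L/2<2M(L-\rho).
\]
Thus every longest tour alternates the colors.
Next, $|L\xi_t-y_e|^2$ exceeds $(L-\langle y_e,\xi_t\rangle)^2$ by an amount between $0$ and $\rho^2$, and $L\ge2\rho$.
Therefore,
\[
0\le|L\xi_t-y_e|-\big(L+\alpha_e-\beta_t-g(e,t)\big)\le\rho^2/L=\nu/(8M).
\]
Put $T_0=2ML+2\sum_e\alpha_e-2\sum_t\mu(t)\beta_t$.
The length of an alternating tour equals $T_0$, minus the sum of $g$ over its $2M$ edges, plus an error from $[0,\nu/4]$.
Hence the optimum is at least $T_0$ if $F'$ is Hamiltonian, and at most $T_0-3\nu/4$ otherwise.

\emph{Rounding.}
Multiply all the coordinates by $\Phi=24M^2/\nu$.
Then move the $2M$ points to different integer points, each by a distance of at most $2M$.
This changes the length of any tour by at most $8M^2$.
The two bounds on the optimum become $\Phi T_0-8M^2$ and $\Phi T_0-10M^2$, so $T=\lfloor\Phi T_0-8M^2\rfloor$ has the required property.
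\qed
\end{proof}

The standard reduction from 3-SAT to Hamiltonicity produces a graph whose numbers of vertices and edges are linear in the number of variables and clauses (see~\cite[Chapter~14]{Cygan}).
The gap in Theorem~\ref{th3} lets us compare tour lengths with $T$ using $O(\log s)$ bits of precision.
This gives the following statement.

\begin{corollary}
Under SH, for any $d\ge3$ and $\gamma<1$, the Euclidean Max~TSP in $\mathbb R^d$ cannot be solved in time $2^{O(n^\gamma)}$, even for integer points with polynomially bounded coordinates.
\end{corollary}

\section{Conclusion}
We have shown that a longest tour in any normed plane can be computed in time $n^{O(\sqrt n)}$, and that the same method gives a faster algorithm for polygonal norms and a faster approximation scheme.
In three dimensions, the problem is as hard as Hamiltonicity of general graphs, up to a constant factor in the size of the instance.

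We have proved no lower bounds for the plane here.
It would be interesting to reach time $2^{O(\sqrt n)}$, which is known for shortest tours, and to determine the best power of $1/\varepsilon$ in Theorem~\ref{th2}.
The constants in our exponents are large, so the question of a practical approximation scheme, raised in~\cite{Shenmaier}, is not answered by these results.

\begin{thebibliography}{99}

\bibitem{AST}
Alon, N., Seymour, P., Thomas, R.: A separator theorem for nonplanar graphs. J.~Amer. Math. Soc. 3(4), 801--808 (1990)

\bibitem{Barvinok}
Barvinok, A.I.: Two algorithmic results for the traveling salesman problem. Math. Oper. Res. 21(1), 65--84 (1996)

\bibitem{BFJ}
Barvinok, A., Fekete, S.P., Johnson, D.S., Tamir, A., Woeginger, G.J., Woodroofe, R.: The geometric maximum traveling salesman problem. J.~ACM 50(5), 641--664 (2003)

\bibitem{Bellman}
Bellman, R.: Dynamic programming treatment of the travelling salesman problem. J.~ACM 9(1), 61--63 (1962)

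\bibitem{deBerg}
de Berg, M., Bodlaender, H.L., Kisfaludi-Bak, S., Kolay, S.: An ETH-tight exact algorithm for Euclidean TSP. In: FOCS 2018. arXiv:1807.06933

\bibitem{Cygan}
Cygan, M., Fomin, F.V., Kowalik, {\L}., Lokshtanov, D., Marx, D., Pilipczuk, M., Pilipczuk, M., Saurabh, S.: Parameterized Algorithms. Springer (2015)

\bibitem{Column}
Demaine, E.D., O'Rourke, J.: Computational geometry column 37. arXiv:cs/9908007 (1999)

\bibitem{Dudley}
Dudley, R.M.: Metric entropy of some classes of sets with differentiable boundaries. J.~Approx. Theory 10(3), 227--236 (1974)

\bibitem{Held}
Held, M., Karp, R.M.: A dynamic programming approach to sequencing problems. J.~SIAM 10(1), 196--210 (1962)

\bibitem{Hwang}
Hwang, R.Z., Chang, R.C., Lee, R.C.T.: The searching over separators strategy to solve some NP-hard problems in subexponential time. Algorithmica 9(4), 398--423 (1993)

\bibitem{KleinMarx}
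Klein, P.N., Marx, D.: A subexponential parameterized algorithm for Subset TSP on planar graphs. In: SODA 2014

\bibitem{Koana}
Koana, T., Kumabe, S., Nederlof, J.: Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927 (2026)

\bibitem{MPP}
Marx, D., Pilipczuk, M., Pilipczuk, M.: A subexponential parameterized algorithm for Directed Subset Traveling Salesman Problem on planar graphs. arXiv:1707.02190

\bibitem{MIT}
MIT Hardness Group, Brunner, J., Demaine, E.D., Frei, F., Gomez, T., Hecher, M., Li, J., Lynch, J.: ETH is dead, long live SH. arXiv:2611.02650 (2026)

\bibitem{NI}
Nagamochi, H., Ibaraki, T.: A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. Algorithmica 7, 583--596 (1992)

\bibitem{Pinchasi}
Pinchasi, R.: Geometric graphs with no two parallel edges. Combinatorica 28(1), 127--130 (2008)

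\bibitem{Serdyukov}
Serdyukov, A.I.: An asymptotically exact algorithm for the traveling salesman problem for a maximum in Euclidean space (in Russian). Upravlyaemye Sistemy 27, 79--87 (1987)

\bibitem{Shenmaier}
Shenmaier, V.V.: Efficient PTAS for the maximum traveling salesman problem in a metric space of fixed doubling dimension. arXiv:2012.08379 (2020)

\bibitem{Stearns}
Stearns, R.E., Hunt III, H.B.: Power indices and easier hard problems. Math. Systems Theory 23, 209--225 (1990)

\end{thebibliography}

\end{document}
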